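# Graphs Inside Submodular Functions, and the Query Cost of Finding Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every symmetric submodular function $f$ on $n$ elements is, within a factor $O(\log^2 n)$, a pointwise maximum of cut functions of graphs with $O(n)$ edges. Approximation by a single graph is known to lose $\Theta(n)$. The result follows from an exchange theorem for any two bases of any submodular function, which also gives every matroid a polylogarithmic relaxation of strong base orderability. We then determine how good a graph an oracle algorithm can find: $O(n\log^2 n)$ queries achieve a factor $O(\sqrt n)$, and polynomially many queries cannot achieve $o(\sqrt{n/\log n})$.

## 1 Introduction

Rubinstein, Schramm and Weinberg [RSW18] studied minimum cuts in the *cut-query* model as a special case of submodular function minimization. For graphs, progress has been fast. Anand, Saranurak and Wang [ASW25] gave deterministic algorithms with $\tilde O(n^{5/3})$ queries for edge connectivity and maximum flow in simple graphs. Both bounds have since dropped to $\tilde O(n^{3/2})$ [KM26, BG26], and Lee [Lee26] reached this bound for global minimum cut with real weights. For general submodular functions, the literature has an upper bound of $O(n^2\log n)$ queries [Jia21, EN26] and a deterministic lower bound of $\Omega(n\log n)$ [CGJS22].

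Many graph algorithms repeat one step. They take a cut that is too large, find edges crossing it, and use the fact that an unknown small cut can contain few of these edges. A general submodular function has no edges, which raises the following question.

> *Is the value of a submodular function on a given set always accounted for by the edges of a graph? If so, can queries find that graph?*

Let $f$ be a symmetric submodular function on $V$, with $f(\emptyset)=0$ and $n=|V|\ge2$. Call a weighted undirected graph $G$ on $V$ an **$\alpha$-witness** for a set $T$ if
$$\mathrm{Cut}_G(T)\ge f(T)\qquad\text{and}\qquad \mathrm{Cut}_G(S)\le\alpha f(S)\ \text{ for all }S\subseteq V.$$
If one graph must serve all $T$, the best possible factor is $\alpha=\Theta(n)$ [DDSSS13]. Our first result is that the factor becomes polylogarithmic when the graph may depend on $T$, or on a whole chain of sets.

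**Theorem 1.1.** *For every symmetric submodular $f$ and every chain $T_1\subset\dots\subset T_\ell\subseteq V$, some graph with $O(n)$ edges is an $O(\log^2n)$-witness for every $T_i$.*

This is a special case of an exchange theorem that needs no symmetry. Write $B(f)$ for the base polytope of $f$.

**Theorem 1.2.** *Let $f$ be any real-valued submodular function with $f(\emptyset)=0$. Let $g,g'\in B(f)$ differ in $k\ge2$ coordinates. There is a weighted bipartite graph $G$ between $\{u:g_u>g'_u\}$ and $\{u:g_u<g'_u\}$ in which each $u$ has weighted degree $|g_u-g'_u|$, and*
$$\mathrm{Cut}_G(S)\le O(\log^2k)\cdot\big(2f(S)-g(S)-g'(S)\big)\qquad\text{for all }S\subseteq V.$$

In words, one fractional matching transports $g$ to $g'$ and barely crosses any set that is nearly tight for both.

Our last result answers the second half of the question, up to a factor $\sqrt{\log n}$.

**Theorem 1.3.** *Suppose we are given $T$ and a value oracle for a symmetric submodular $f$.*

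1. *A randomized algorithm makes $O(n\log^2n)$ queries and, with probability at least $1-1/n$, returns an $O(\sqrt n)$-witness for $T$ with $O(n\log n)$ edges.*
2. *If an algorithm makes $q\ge2$ queries and, on every input, returns an $\alpha$-witness with probability at least $2/3$, then $\alpha=\Omega(\sqrt{n/\log q})$.*

These results fall short of the goal that motivates them, which is a near-linear query algorithm for submodular minimization. They do not improve the query complexity of that problem. They show that the graphs needed to imitate cut-query algorithms always exist, and that an oracle algorithm cannot locate them without a polynomial loss.

**Related work.** A matroid is *strongly base orderable* if any two bases admit a bijection along which every set of exchanges is allowed. For two bases of such a matroid, the inequality of Theorem 1.2 holds with factor $1$. The property already fails for the graphic matroid of $K_4$; see [BS23] for other relaxations. Chen, Orecchia and Tani [COT23] develop flow-based partitioning for hypergraphs with *polymatroidal* cut functions, a subclass of the submodular ones.

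Lemma 4.1 below is a form of Razborov's theorem on submodular complexity measures [Raz92]. Bounding a transportation cost by imbalances in a hierarchy of partitions is standard [Cha02]. Part 2 of Theorem 1.3 adapts the hidden-partition construction of Svitkina and Fleischer [SF11] (see also [GHIM09]). The main new step is Lemma 4.3.

| Requirement on the graph | Lower bound on $\alpha$ | Upper bound on $\alpha$ |
|---|---|---|
| One graph for all sets | $\Omega(n)$ [DDSSS13] | $O(n)$ [DDSSS13] |
| One graph per chain | $1$ | $O(\log^2n)$ **(this paper)** |
| One graph per set, found with $\mathrm{poly}(n)$ queries | $\Omega(\sqrt{n/\log n})$ (after [SF11]) | $O(\sqrt n)$, with $\tilde O(n)$ queries **(this paper)** |

*Table 1: Witnesses for symmetric submodular functions.*

## 2 Technical Overview

**Existence.** Put $v=g-g'$ and $F=2f-g-g'$. By duality, it suffices to fix weights $\mu_S\ge0$ on the sets, and to transport $v$ cheaply in the metric where the distance of two elements is the total weight of the sets separating them.

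To do this, we sample sets according to $\mu$ and consider the cells of their Venn diagram. These cells have small diameter. If $v$ nearly sums to zero on each cell, then most of $v$ can be transported inside the cells.

For a symmetric function, Razborov's argument provides this balance: every union of cells has value at most twice the total value of the sampled sets. But $F$ is not symmetric. The obvious symmetrization $F(S)+F(V\setminus S)$ is useless, since $F(V\setminus S)$ can be arbitrarily larger than $F(S)$.

We instead symmetrize $F$ *around the sum $x$ of the sampled indicator vectors*, by taking second differences of the Lovász extension at $x$. Adding a sampled set $S$ to $x$ costs at most $F(S)$. Removing one might be expensive. Under Poisson sampling, however, the expected total cost of the removals is a multiple of a derivative in the sampling rate. The mean value theorem then gives a rate at which this cost is small.

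**Queries.** Order $T$ and its complement. On unions of a prefix of each, the second differences of $f$ are nonnegative and behave like edge weights. Four queries give the weight of any rectangle, so binary search can sample an edge.

For random orders, the expected graph is dominated by an integral of Hessians of a smoothed Lovász extension. A Fisher-information estimate bounds its cut at $S$ by $O(\sqrt{|S|})f(S)$. We sample $O(n\log n)$ edges from it and discard the poorly connected ones.

## 3 Preliminaries

**Set functions.** All set functions vanish on $\emptyset$. A function $f$ is *submodular* if $f(A)+f(B)\ge f(A\cap B)+f(A\cup B)$. It is *symmetric* if $f(S)=f(\overline S)$, where $\overline S=V\setminus S$. A symmetric submodular function is nonnegative. A *query* returns $f(S)$ for a chosen $S$.

For $x\in\mathbb R^V$ we write $x(S)=\sum_{u\in S}x_u$, and $1_S$ denotes the indicator vector of $S$. For a graph $G$ with nonnegative weights, $\mathrm{Cut}_G(S)$ is the weight of the edges with exactly one end in $S$.

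**Bases and the Lovász extension.** For submodular $f$, let
$$B(f)=\{g: g(V)=f(V),\ g(S)\le f(S)\text{ for all }S\},\qquad \hat f(x)=\max_{g\in B(f)}\langle g,x\rangle.$$
The *greedy vector* of an ordering of $V$ is the vector $g$ with $g(P)=f(P)$ for every prefix $P$.

**Fact 3.1** ([Edm70, Lov83]).

1. *Greedy vectors lie in $B(f)$. The greedy vector of an ordering by decreasing $x$ attains $\hat f(x)$.*
2. *$\hat f(1_S)=f(S)$ and $\hat f(x+y)\le\hat f(x)+\hat f(y)$.*
3. *If $f(V)=0$, then $\hat f(x)=\int_{\mathbb R}f(\{u:x_u\ge\theta\})\,d\theta$. In particular, adding a constant to all coordinates does not change $\hat f$.*

If $f$ is symmetric and $g\in B(f)$, then $-g(S)=g(\overline S)\le f(S)$. Hence $-g\in B(f)$ and $|g(S)|\le f(S)$.

**Atoms and transport.** The *atoms* of a family of sets are the nonempty cells of its Venn diagram, and they partition $V$. For $v\in\mathbb R^V$ with $v(V)=0$, the *imbalance* of a partition $\mathcal P$ is
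$$\mathrm{imb}(\mathcal P)=\sum_{A\in\mathcal P}|v(A)|.$$
Refining a partition cannot decrease its imbalance.

A *plan* for $v$ is a bipartite graph with weights $w\ge0$ between $\{u:v_u>0\}$ and $\{u:v_u<0\}$, in which each $u$ has weighted degree $|v_u|$. Every plan satisfies $\mathrm{Cut}_w(S)\ge|v(S)|$.

## 4 The Exchange Theorem

This section proves Theorem 1.2. Fix $f,g,g'$ as in that theorem, and set
$$v=g-g',\qquad F(S)=2f(S)-g(S)-g'(S).$$
Then $F$ is submodular and $F(V)=v(V)=0$. Both $F-v=2(f-g)$ and $F+v=2(f-g')$ are nonnegative on all sets. Therefore
$$v\in B(F),\qquad -v\in B(F),\qquad\text{and so}\quad \hat F\ge0.\tag{1}$$

Section 4.1 bounds Boolean combinations of sets for symmetric functions. Section 4.2 shows that random atoms are nearly balanced. Section 4.3 builds the plan, and Section 4.4 derives the consequences.

### 4.1 Boolean Combinations of Small Cuts are Small

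We include a proof of Razborov's bound in the form we need.

**Lemma 4.1** (cf. [Raz92]). *Let $\kappa$ be symmetric and submodular. If $U$ is a union of atoms of $S_1,\dots,S_m$, then $\kappa(U)\le2\sum_i\kappa(S_i)$.*

*Proof.* For a submodular $h$ with $h(V)=0$ and a set $S$, define
$$h^S(A)=h(A\cap S)+h(A\cup S)-h(S).$$
This function is submodular and vanishes on $\emptyset$ and $V$. Submodularity gives $h^S\le h$. It also gives
$$h(A)\le h(A\cap S)+h(A\setminus S)\qquad\text{and}\qquad h(A\setminus S)\le h(A\cup S)+h(\overline S).$$
Together these imply
$$0\le h(A)-h^S(A)\le h(S)+h(\overline S).\tag{2}$$

Say that $R$ *splits* $h$ if $h(A)=h(A\cap R)+h(A\setminus R)$ for all $A$. Since $h(\emptyset)=0$, this holds exactly when $h(A)$ is a function of $A\cap R$ plus a function of $A\setminus R$. By the definition of $h^S$, the set $S$ splits $h^S$, and so does every set that splits $h$.

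Let $h_0=\kappa$ and $h_i=h_{i-1}^{S_i}$. Since $h_{i-1}\le\kappa$, inequality (2) gives $h_{i-1}-h_i\le2\kappa(S_i)$ everywhere. Every $S_i$ splits $h_m$, so $h_m$ is additive across the atoms. Thus $h_m(U)+h_m(\overline U)=h_m(V)=0$, and
$$2\kappa(U)=\kappa(U)+\kappa(\overline U)\le4\sum_i\kappa(S_i).\qquad\blacksquare$$

### 4.2 Random Atoms are Nearly Balanced

For an integer vector $x\in\mathbb Z^V$, define
$$\kappa_x(S)=\hat F(x+1_S)+\hat F(x-1_S)-2\hat F(x).$$

**Lemma 4.2.** *The function $\kappa_x$ is symmetric and submodular. For every set $U$,*
$$2v(U)\le\kappa_x(U)+2\hat F(x).$$

*Proof.* Let $X_j=\{u:x_u\ge j\}$. By Fact 3.1,
$$\hat F(x+1_S)=\sum_{j\in\mathbb Z}F\big(X_j\cup(X_{j-1}\cap S)\big).$$
Each map $S\mapsto X_j\cup(X_{j-1}\cap S)$ preserves unions and intersections, so this sum is submodular in $S$. Also $\hat F(x-1_S)=\hat F(x+1_{\overline S})$, which is the same function evaluated at the complement. This proves the first claim.

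For the second claim, (1) gives
$$2v(U)=\langle v,x+1_U\rangle+\langle-v,x-1_U\rangle\le\hat F(x+1_U)+\hat F(x-1_U).\qquad\blacksquare$$

The next lemma is the core of the proof. Its bound involves only the values $F(S)$, and never the values $F(\overline S)$.

**Lemma 4.3.** *Let $m_S\ge0$ for $S\subseteq V$, and put $\Lambda=\sum_Sm_SF(S)$. Select each set $S$ independently with probability $1-e^{-m_S}$. The atoms $\mathcal P$ of the selected sets satisfy*
$$\mathbb E\,\mathrm{imb}(\mathcal P)\le12\Lambda.$$

*Proof.* For $t>0$, let $N_S$ be independent Poisson variables with means $tm_S$. Put $x_t=\sum_SN_S1_S$, and let $\mathcal P_t$ be the atoms of the sets with $N_S\ge1$. Then $\mathcal P$ is distributed as $\mathcal P_1$. For $t\ge1$, we can couple $\mathcal P_t$ so that it refines $\mathcal P_1$. It therefore suffices to prove the bound for one value $t\in[1,2]$.

*Choosing the rate.* Let $a(t)=\mathbb E\,\hat F(x_t)$. By (1) and subadditivity, $0\le a(t)\le t\Lambda$. Since $\hat F$ grows at most linearly, we may differentiate the Poisson probabilities term by term. This gives
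$$a'(t)=\sum_Sm_S\,\mathbb E\big[\hat F(x_t+1_S)-\hat F(x_t)\big].$$
By the mean value theorem, some $t\in[1,2]$ has $a'(t)=a(2)-a(1)\ge-\Lambda$. Fix this $t$ and write $x=x_t$.

*The selected sets are small for $\kappa_x$.* Subadditivity gives
$$\mathbb E\sum_SN_S\big[\hat F(x+1_S)-\hat F(x)\big]\le\mathbb E\sum_SN_SF(S)=t\Lambda.$$
A Poisson variable $N$ with mean $\lambda$ satisfies $\mathbb E[N\psi(N)]=\lambda\,\mathbb E[\psi(N+1)]$. Applying this identity to each $N_S$ gives
$$\mathbb E\sum_SN_S\big[\hat F(x-1_S)-\hat F(x)\big]=t\sum_Sm_S\,\mathbb E\big[\hat F(x)-\hat F(x+1_S)\big]=-t\,a'(t)\le t\Lambda.$$
Adding the two bounds,
$$\mathbb E\sum_SN_S\,\kappa_x(S)\le2t\Lambda\le4\Lambda.\tag{3}$$

*The imbalance.* Let $U$ be the union of the atoms $A\in\mathcal P_t$ with $v(A)>0$. Since $v(V)=0$, we have $\mathrm{imb}(\mathcal P_t)=2v(U)$. Lemmas 4.2 and 4.1, together with $\kappa_x\ge0$, give
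$$\mathrm{imb}(\mathcal P_t)\le2\sum_SN_S\,\kappa_x(S)+2\hat F(x).$$
By (3), the expectation is at most $8\Lambda+2a(t)\le12\Lambda$. $\blacksquare$

### 4.3 Constructing the Plan

Let $K$ be the support of $v$, so $|K|=k$. Put
$$\beta=288\,\ln k\,(2+\log_2k).$$

**Lemma 4.4.** *For all weights $\mu_S\ge0$, there is a plan $w$ for $v$ with*
$$\sum_S\mu_S\,\mathrm{Cut}_w(S)\le\beta\sum_S\mu_SF(S).$$

*Proof.* For $u,u'\in K$, let $d(u,u')$ be the total weight of the sets that contain exactly one of $u,u'$. The left side of the inequality equals $\sum w_{uu'}d(u,u')$, which we call the *cost* of $w$.

By Carathéodory's theorem for cones, we can preserve all these distances and the number $\Lambda=\sum_S\mu_SF(S)$ using at most $\binom k2+1\le k^2$ sets. So assume that at most $k^2$ weights are nonzero.

*Nested partitions.* For $j\in\mathbb Z$, define
$$m_{j,S}=\begin{cases}6\ln k\cdot\min\{\mu_S/2^j,\,1\}&\text{if }\mu_S>2^j/(2k^2),\\[2pt]0&\text{otherwise.}\end{cases}$$
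Draw independent exponential variables $E_S$ with mean $1$. Let $\mathcal P_j$ be the atoms of the sets with $E_S<m_{j,S}$. The rates are nonincreasing in $j$. Hence $\mathcal P_j$ refines $\mathcal P_{j+1}$, and $\mathcal P_j=\{V\}$ for large $j$.

*Diameters.* Take $u,u'\in K$ with $d(u,u')>0$, and let $j$ be the largest integer with $2^j<d(u,u')$. The sets with $m_{j,S}=0$ have total weight at most $2^{j-1}$. So the other sets separating $u$ from $u'$ have total weight greater than $2^{j-1}$, and their rates sum to at least $3\ln k$.

Thus $\mathcal P_j$ separates the pair with probability at least $1-k^{-3}$, in which case all finer partitions do too. By a union bound over the pairs, the following holds with probability at least $3/4$:
$$\text{for all }j,\text{ any }u,u'\in K\text{ in the same part of }\mathcal P_j\text{ have }d(u,u')\le2^j.\tag{4}$$

*Imbalances.* Fix $S$ with $\mu_S>0$. The powers $2^j\le\mu_S$ sum to at most $2\mu_S$. At most $2+2\log_2k$ powers of two lie strictly between $\mu_S$ and $2k^2\mu_S$. Therefore
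$$\sum_j2^jm_{j,S}\le12\ln k\,(2+\log_2k)\,\mu_S.$$
Applying Lemma 4.3 at each level gives $\mathbb E\sum_j2^j\,\mathrm{imb}(\mathcal P_j)\le\beta\Lambda/2$. By Markov's inequality, with probability at least $1/2$,
$$\sum_j2^j\,\mathrm{imb}(\mathcal P_j)\le\beta\Lambda.\tag{5}$$
Fix an outcome that satisfies both (4) and (5).

*The plan.* Start at a level $j_0$ such that $2^{j_0}$ is smaller than every positive distance. For $j=j_0,j_0+1,\dots$, match as much of the remaining positive and negative mass as possible inside each part of $\mathcal P_j$.

After level $j$, the unmatched mass in a part $A$ is $|v(A)|$. So the process ends with a plan. By (4), the mass matched at level $j_0$ costs nothing. At level $j+1$, we add edges of total weight at most $\mathrm{imb}(\mathcal P_j)/2$, each of length at most $2^{j+1}$. The total cost is at most $\beta\Lambda$ by (5). $\blacksquare$

*Proof of Theorem 1.2.* Consider the vectors $\big(\mathrm{Cut}_w(S)-\beta F(S)\big)_{S\subseteq V}$, where $w$ ranges over the plans for $v$. They form a nonempty compact convex set.

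Suppose this set misses the nonpositive orthant. A separating hyperplane then gives weights $\mu_S\ge0$ with $\sum_S\mu_S(\mathrm{Cut}_w(S)-\beta F(S))>0$ for every plan $w$. This contradicts Lemma 4.4. Hence some plan has $\mathrm{Cut}_w(S)\le\beta F(S)$ for all $S$. $\blacksquare$

### 4.4 Consequences

*Proof of Theorem 1.1.* Let $g$ be the greedy vector of an ordering in which every $T_i$ is a prefix. If $g=0$, the empty graph works. Otherwise, apply Theorem 1.2 to $g$ and $-g$, and halve all weights. The result is a plan $w$ for $g$ with
$$|g(S)|\le\mathrm{Cut}_w(S)\le\beta f(S)\qquad\text{for all }S.\tag{6}$$
In particular, $\mathrm{Cut}_w(T_i)\ge f(T_i)$.

By [BSS12], every weighted graph has a reweighted subgraph with $O(n)$ edges in which each cut is between one and two times its original value. Such a subgraph of $w$ is the required witness. $\blacksquare$

For a sum of functions with small supports, the loss depends only on the support size.

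**Corollary 4.5.** *Let $f(S)=\sum_ef_e(S\cap e)$, where each $f_e$ is symmetric submodular on a set $e$ with $2\le|e|\le r$. Every chain has a common $O(\log^2r)$-witness in which each edge lies inside some set $e$.*

*Proof.* Apply Theorem 1.1 to each $f_e$ and the chain induced on $e$. Add the resulting graphs. $\blacksquare$

For matroids, the plan is a distribution over bijections.

**Corollary 4.6.** *Let $B\ne B'$ be bases of a matroid with rank function $\mathrm{rk}$, and let $k=|B\triangle B'|$. There is a random bijection from $B\setminus B'$ to $B'\setminus B$ with the following property. For every set $S$, the expected number of matched pairs separated by $S$ is at most*
$$O(\log^2k)\cdot\big(2\,\mathrm{rk}(S)-|B\cap S|-|B'\cap S|\big).$$

*Proof.* Apply Theorem 1.2 to $1_B$ and $1_{B'}$. The plan is a doubly stochastic matrix, so it is a convex combination of bijections by Birkhoff's theorem. $\blacksquare$

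Finally, a family of small cuts controls the level sets of every function that is Lipschitz in its cut metric.

**Corollary 4.7.** *Let $f$ be symmetric submodular, let $\mu_S\ge0$, and let $d(u,u')$ be the total weight of the sets separating $u$ from $u'$. If $|\varphi_u-\varphi_{u'}|\le d(u,u')$ for all $u,u'$, then*
$$\int_{\mathbb R}f(\{u:\varphi_u\ge\theta\})\,d\theta\le O(\log^2n)\sum_S\mu_Sf(S).$$

*Proof.* The left side equals $\langle g,\varphi\rangle$ for a greedy vector $g$. If $g=0$, there is nothing to prove. Otherwise take a plan $w$ for $g$ that satisfies (6). Then
$$\langle g,\varphi\rangle\le\sum w_{uu'}d(u,u')=\sum_S\mu_S\,\mathrm{Cut}_w(S)\le\beta\sum_S\mu_Sf(S).\qquad\blacksquare$$

## 5 Finding a Witness with Queries

This section proves Theorem 1.3. Throughout, $f$ is symmetric and submodular. If $f(T)=0$, the empty graph is a witness, so the algorithm may assume $f(T)>0$.

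### 5.1 Sampling an Edge

Fix an ordering of $T$ with prefixes $A_0,A_1,\dots$, and an ordering of $\overline T$ with prefixes $B_0,B_1,\dots$. Give the pair formed by the $i$-th element of $T$ and the $j$-th element of $\overline T$ the weight
$$w_{ij}=f(A_i\cup B_{j-1})+f(A_{i-1}\cup B_j)-f(A_i\cup B_j)-f(A_{i-1}\cup B_{j-1}).$$
These weights are nonnegative by submodularity. Their sum telescopes to $f(T)+f(\overline T)=2f(T)$.

Let $H$ be the graph in which each pair has its expected weight when the two orderings are independent and uniformly random.

**Lemma 5.1.** *With $O(\log n)$ queries, we can sample a pair $uu'$ with probability $H(u,u')/(2f(T))$.*

*Proof.* Draw the two orderings. The sum of $w_{ij}$ over a product of two intervals telescopes to four values of $f$. Start with the full rectangle of indices. Repeatedly halve it, keeping each half with probability proportional to its weight.

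After $O(\log n)$ steps one entry remains, and it is $(i,j)$ with probability $w_{ij}/(2f(T))$. The denominator does not depend on the orderings, so averaging over them proves the claim. $\blacksquare$

### 5.2 Bounding the Cuts of $H$

**Lemma 5.2.** *For every set $S$, we have $\mathrm{Cut}_H(S)\le4\pi\sqrt{|S|}\,f(S)$.*

*Proof.* Let $\rho(z)=2\sin^2(\pi z)$ on $[0,1]$, and $\rho(z)=0$ elsewhere. This is a continuously differentiable probability density with $\int_0^1(\rho')^2/\rho=4\pi^2$. Let $Z\in\mathbb R^V$ have independent coordinates with density $\rho$, and set
$$\Gamma(x)=\mathbb E\,\hat f(x+Z).$$

*The Hessian of $\Gamma$ is a graph Laplacian.* Let $\tilde f(p)$ be the expected value of $f$ on a set that contains each $u$ independently with probability $p_u$. Let $\Phi(y)=\Pr[y+Z_u\ge0]$, which increases from $0$ to $1$ on $[-1,0]$. By Fact 3.1,
$$\Gamma(x)=\int_{\mathbb R}\tilde f\big(p(\theta)\big)\,d\theta,\qquad\text{where }p_u(\theta)=\Phi(x_u-\theta).$$
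So $\Gamma$ is twice continuously differentiable. For $u\ne u'$, define
$$L_x(u,u')=-\partial_u\partial_{u'}\Gamma(x)=-\int_{\mathbb R}(\partial_u\partial_{u'}\tilde f)\big(p(\theta)\big)\,\Phi'(x_u-\theta)\,\Phi'(x_{u'}-\theta)\,d\theta.$$
Submodularity makes $L_x(u,u')$ nonnegative. Adding a constant to $x$ does not change $\Gamma$, so the rows of $\nabla^2\Gamma(x)$ sum to zero. Hence
$$\mathrm{Cut}_{L_x}(S)=1_S^{\top}\,\nabla^2\Gamma(x)\,1_S.$$

*Each Hessian has small cuts.* For $y$ with distinct coordinates, the gradient of $\hat f$ at $y$ is a greedy vector $g$. Put $\gamma(y)=g(S)$, so that $|\gamma(y)|\le f(S)$. Then
$$\langle\nabla\Gamma(x),1_S\rangle=\int\gamma(y)\prod_u\rho(y_u-x_u)\,dy.$$
Differentiating once more in the direction $1_S$ gives
$$\mathrm{Cut}_{L_x}(S)=-\mathbb E\Big[\gamma(x+Z)\sum_{u\in S}\frac{\rho'(Z_u)}{\rho(Z_u)}\Big]\le2\pi\sqrt{|S|}\,f(S).\tag{7}$$
The inequality is Cauchy–Schwarz, because the summands are independent with mean $0$ and variance $4\pi^2$.

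*Integrating the Hessians.* Let $u\in T$ and $u'\notin T$, and take $x=t1_T$. The integrand defining $L_x(u,u')$ vanishes unless $|t|\le1$. Substituting $a=\Phi(t-\theta)$ and $b=\Phi(-\theta)$ gives
$$\int_{-1}^1L_{t1_T}(u,u')\,dt=-\int_0^1\!\!\int_0^1(\partial_u\partial_{u'}\tilde f)(a1_T+b1_{\overline T})\,da\,db.$$

The predecessors of $u$ in a random ordering of $T$ can be generated as follows: draw $a$ uniformly from $[0,1]$, then keep each other element of $T$ independently with probability $a$. The same holds for $u'$ and $b$. So the right side equals $H(u,u')$.

All edges of $H$ cross $T$, and all entries of $L_x$ are nonnegative. Therefore $\mathrm{Cut}_H(S)\le\int_{-1}^1\mathrm{Cut}_{L_{t1_T}}(S)\,dt$, and (7) finishes the proof. $\blacksquare$

### 5.3 The Algorithm

A plain sample from $H$ may contain an edge across a set $S$ for which $f(S)$ is tiny. Discarding poorly connected edges prevents this. The argument uses standard ideas about edge strength [BK96] and appears in Appendix A.

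**Lemma 5.3.** *Let $H$ be an unknown graph on $n$ vertices with known total weight $W>0$. Suppose we can draw independent edges with probability proportional to their weights. From $O(n\log n)$ samples, we can build a graph $G$ on the sampled pairs such that, with probability at least $1-1/n$:*

1. *the total weight of $G$ is at least $W/2$;*
2. *$\mathrm{Cut}_G(S)\le12\,\mathrm{Cut}_H(S)$ for every $S$.*

*Proof of Theorem 1.3, part 1.* Apply Lemma 5.3 with $W=2f(T)$, drawing the samples by Lemma 5.1. This takes $O(n\log^2n)$ queries. Every sampled edge crosses $T$, so $\mathrm{Cut}_G(T)\ge f(T)$. By Lemma 5.2, $\mathrm{Cut}_G(S)\le48\pi\sqrt{|S|}\,f(S)$ for every $S$. $\blacksquare$

### 5.4 The Lower Bound

*Proof of Theorem 1.3, part 2.* Fix $T$ with $|T|=\lfloor n/2\rfloor$. Put $b=\sqrt{(n/2)\ln(200(q+1))}$. For $X\subseteq V$, define
$$f_0(S)=\min\{|S|,\,n-|S|\},\qquad f_X(S)=\min\{f_0(S),\ b+|S\triangle X|,\ b+|S\triangle\overline X|\}.$$

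Both functions are symmetric and submodular. For $f_0$ this follows from concavity in $|S|$. For $f_X$, add two auxiliary vertices joined by an edge of weight $b$. Attach $X$ to one of them and $\overline X$ to the other by unit edges. Then $f_X$ is the cut function of this graph minimized over the placement of the auxiliary vertices, and partial minimization preserves submodularity. Note that $f_X(X)\le b$.

Choose $X$ uniformly at random. For a fixed $S$, we have $f_X(S)=f_0(S)$ whenever $|S\triangle X|$ is within $b$ of $n/2$. By Hoeffding's inequality, this fails with probability at most $1/(100(q+1))$.

Run the algorithm on $f_0$ and on $f_X$ with the same coins. Let $G_0$ be its output on $f_0$, and let $W$ be the total weight of $G_0$. Consider three events.

- The two runs coincide and $f_X(T)=\lfloor n/2\rfloor$. By a union bound over $T$ and the $q$ queries, this has probability at least $0.99$.
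- The run on $f_X$ returns an $\alpha$-witness. This has probability at least $2/3$.
- $\mathrm{Cut}_{G_0}(X)\ge W/10$. Since $G_0$ is independent of $X$, this cut has conditional mean $W/2$, and it never exceeds $W$. So the event has probability at least $4/9$.

The three failure probabilities sum to less than $1$, so some outcome satisfies all three events. For that outcome, $W\ge\lfloor n/2\rfloor$ and
$$\alpha b\ge\alpha f_X(X)\ge\mathrm{Cut}_{G_0}(X)\ge\lfloor n/2\rfloor/10.$$
Thus $\alpha=\Omega(\sqrt{n/\log q})$. $\blacksquare$

## 6 Conclusion

Any two bases of a submodular function can be connected through a graph whose cuts are bounded by their slacks, up to a factor $O(\log^2n)$. For symmetric functions, the best such graph that polynomially many queries can find loses a factor $\tilde\Theta(\sqrt n)$, and near-linearly many queries attain this factor.

We have no superconstant lower bound for Theorem 1.2. One logarithm in the proof comes from separating all distant pairs, and the other from summing over scales. It would be interesting to know whether a constant factor is possible.

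Near-linear query complexity for submodular minimization remains open. Theorem 1.3 rules out one route to it, namely computing witnesses of polylogarithmic quality and passing them to a graph algorithm. It is not a lower bound for minimization itself. An algorithm might instead use a poor witness and repair it whenever a hidden small cut obstructs a flow. Lemma 4.3 limits how finely such cuts can split an exchange, and so it may help to bound the number of repairs.

## A Discarding Poorly Connected Edges: Proof of Lemma 5.3

**Tools.** To *prune* a graph at threshold $\tau$, start with the single part $V$. While the subgraph induced on some part has a nontrivial cut of weight less than $\tau$, split that part along the cut. At the end, delete all edges between different parts.

We use two standard facts.

- If $Y$ is a Poisson variable with mean at most $R/6$, then $\Pr[Y\ge R]\le2^{-R}$.
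- For an integer $\ell\ge1$, a graph on at most $n$ vertices with minimum cut at least $\tau>0$ has at most $(2n)^{2\ell}$ cuts of weight at most $\ell\tau$ [KS96].

**Algorithm.** Let $\tau=\lceil2\log_2(2n)\rceil$ and $\nu=100\tau n$. Draw a Poisson variable $N$ with mean $\nu$, and declare failure if $N>2\nu$. Otherwise, sample $N$ edges to form a multigraph $J$. Prune $J$ at threshold $12\tau$. Give each surviving edge weight $2W/\nu$, and call the result $G$.

**Analysis.** The event $\nu/2\le N\le2\nu$ fails with probability at most $2e^{-\nu/8}$. So we may analyze the process without the cap on $N$. In that process, the multiplicities in $J$ are independent Poisson variables whose means are the weights of $H'=(\nu/W)H$.

*Total weight.* Pruning makes at most $n-1$ splits, so it deletes fewer than $12\tau n$ edges. When $N\ge\nu/2$, at least $\nu/4$ edges survive. This proves item 1.

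*Surviving edges lie in well-connected parts of $H'$.* For the analysis only, prune $H'$ at threshold $\tau$, and let $\mathcal C$ be the resulting partition. Any $c\ge2$ parts of $\mathcal C$ are separated from one another by $c-1$ splits. So the $H'$-weight running between them is less than $\tau c$.

A union bound shows that, except with probability $\sum_{c\ge2}n^c2^{-6\tau c}\le n^{-10}$, every family of $c\ge2$ parts has fewer than $6\tau c$ edges of $J$ between its members.

Now suppose a part produced by pruning $J$ meets $c\ge2$ parts of $\mathcal C$. It induces a $12\tau$-edge-connected subgraph of $J$. So it contains at least $12\tau c/2=6\tau c$ edges between those parts, which is a contradiction. Hence every edge of $G$ lies inside one part of $\mathcal C$.

*Cuts inside a part.* For each $C\in\mathcal C$ with at least two vertices, $H'[C]$ has minimum cut at least $\tau$. Group its cuts according to the interval $[\ell\tau,(\ell+1)\tau)$ that contains their weight. The probability that some cut of some $J[C]$ exceeds six times its mean is at most
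$$n\sum_{\ell\ge1}(2n)^{2(\ell+1)}\,2^{-6\ell\tau}\le n^{-7}.$$
If no cut does, then for every $S$,
$$\mathrm{Cut}_G(S)\le\frac{2W}{\nu}\sum_{C\in\mathcal C}\mathrm{Cut}_{J[C]}(S\cap C)\le\frac{12W}{\nu}\,\mathrm{Cut}_{H'}(S)=12\,\mathrm{Cut}_H(S).$$
This proves item 2. The failure probabilities sum to less than $1/n$. $\blacksquare$
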